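\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Equilibrium measures via duality and domination]{Equilibrium measures in the Born-Infeld model\\ via duality and domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonheure, d'Avenia, Pomponio and Reichel showed that a unit charge on the boundary of a bounded domain $\Omega\subset\RN$, $N\ge3$, has a distribution of least Born-Infeld energy, and that the resulting potential is unique and constant on $\overline\Omega$. For smooth $\Omega$ they also showed that this potential solves the Born-Infeld equation and that the distribution is unique. We give a short proof of these results. The first part follows from a truncation and the Hahn-Banach theorem. The second follows from an elementary domination principle, which yields a sharp global gradient bound without any analysis of light rays. We also recover their results on Taylor approximations of the energy and their characterization of balls.
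\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\RN$, $N\ge3$, be a bounded domain and let $P(\partial\Omega)$ be the set of Borel probability measures on $\partial\Omega$. In Born-Infeld electrostatics, with the field strength parameter scaled to $1$, the \emph{potential} $\phi_\rho$ of a charge $\rho\in P(\partial\Omega)$ is the minimizer of
\[
\I_\rho(\phi)=\int_{\RN}\Big(1-\sqrt{1-|\nabla\phi|^2}\Big)\,dx-\int\phi\,d\rho
\]
among all $\phi\in D^{1,2}(\RN)$ with $|\nabla\phi|\le1$. The \emph{energy} of $\rho$ is $\E(\rho)=-\I_\rho(\phi_\rho)$, and a minimizer $\rho^*$ of $\E$ on $P(\partial\Omega)$ is an \emph{equilibrium measure}. Because of the gradient constraint, it is not automatic that $\phi_\rho$ satisfies the Euler-Lagrange equation
\begin{equation}\label{BI}\tag{$\mathcal{BI}$}
-\dv\bigg(\frac{\nabla\phi}{\sqrt{1-|\nabla\phi|^2}}\bigg)=\rho\quad\text{in }\RN,\qquad \lim_{|x|\to\infty}\phi(x)=0 .
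\end{equation}
Our purpose is to give a simpler proof of the main results of Bonheure, d'Avenia, Pomponio and Reichel \cite{BDPR}. We number them as in the introduction of that paper.

\medskip

The first group needs no regularity of $\partial\Omega$ (Theorem~\ref{main}):
\begin{itemize}
\item[(i)] there is an equilibrium measure;
\item[(ii)] all equilibrium measures have the same potential $u$, and $u$ equals a constant $\lambda^*>0$ on $\overline\Omega$.
\end{itemize}
The second group concerns domains of class $C^{2,\alpha}$:
\begin{itemize}
\item[(iii)] $u$ is the unique weak solution of \eqref{BI} with $\rho=\rho^*$, its gradient is bounded away from $1$, and it is smooth outside $\overline\Omega$ and $C^{2,\alpha}$ up to $\partial\Omega$ (Theorems~\ref{gradient} and~\ref{smooth});
\item[(iv)] $d\rho^*=-\partial_\nu u\,(1-|\nabla u|^2)^{-1/2}\,d\sigma$, and $\lambda^*$ is the only constant boundary value for which the exterior Dirichlet problem has unit flux (Theorem~\ref{smooth} and Proposition~\ref{flux});
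\item[(v)] $\rho^*$ is unique (Theorem~\ref{gradient}).
\end{itemize}
The third group concerns the models in which the integrand is replaced by its Taylor polynomial of degree $2n>N$ (Theorems~\ref{main} and~\ref{approx}):
\begin{itemize}
\item[(vi)] statements (i) and (ii) remain true, and the equilibrium measure $\rho^{*,n}$ is unique;
\item[(vii)] every weak limit point of $(\rho^{*,n})$ is a Born-Infeld equilibrium measure, and $\rho^{*,n}\rightharpoonup\rho^*$ if $\Omega$ is $C^{2,\alpha}$.
\end{itemize}
The last group characterizes balls (Theorem~\ref{ball}):
\begin{itemize}
\item[(viii)] a $C^{2,\alpha}$ domain is a ball if and only if $\rho^*$ is a constant multiple of the surface measure;
\item[(ix)] the same is true with $\rho^{*,n}$ in place of $\rho^*$.
\end{itemize}

In \cite{BDPR} the measure is constructed first. The proof of (i) and (ii) there uses the continuity of $\rho\mapsto\phi_\rho$, a mollification of measures, and the regularity theory for bounded charges, which rests on the work of Bartnik and Simon \cite{BS}. The proof of (iii) uses their theorems on light rays and boundary gradient estimates, together with Sard's lemma and a spacelike extension. None of this is needed below. We construct the potential first, by a concave maximization, and obtain the measure as a separating functional. We then compare $u$ with the potential of a charged sphere and with its own translates. If $\Omega$ satisfies an interior ball condition with radius $r$, this gives
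\[
|\nabla u|\le\big(1+|\partial B_r|^2\big)^{-1/2}<1\quad\text{a.e. in }\RN ,
\]
with equality of the essential supremum when $\Omega=B_r$. So the constraint is inactive, and the equation and (v) follow at once, under the interior ball condition alone. In (vi) we can also drop the hypothesis $\partial\Omega\in C^{1,\alpha}$ of \cite{BDPR}.

The underlying ideas are classical. Minimax duality for capacities is due to Fuglede \cite{Fu}; see \cite[Section~2.5]{AH} for nonlinear capacities. Lemma~\ref{dom} is a nonlinear version of the domination principle of potential theory \cite{La}. Its proof by exchanging maxima and minima, and the comparison with translates, come from the Haar-Rad\'o theory; see \cite{MT}. Radial barriers are used in \cite{BS}, and in \cite{HY} for exterior problems. The existence of $\phi_\rho$ and the minimality of weak solutions were established in \cite{BDP}, and we reprove them. The Taylor approximations appear in \cite{Ki,BDP}. For charges whose potential does not solve \eqref{BI}, see \cite{BIMM}. Statements (viii) and (ix) are deduced in \cite{BDPR} from a symmetry theorem of Reichel \cite{Re}. In Section~\ref{sec:ball} we write out his moving plane argument, which is short in the present setting, and we claim no new idea there. Lai \cite{Lai} has recently proved the symmetry for the maximal surface equation by integral identities, for connected $C^{3,\alpha}$ boundaries.

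\section{Equilibrium measures and equilibrium potentials in the two models}\label{sec:setting}

We treat the exact and the approximated models together. Let
\[
F_\infty(t)=\begin{cases}1-\sqrt{1-t^2},&0\le t\le1,\\ +\infty,&t>1,\end{cases}
\qquad F_n(t)=\sum_{h=1}^n\frac{\alpha_h}{2h}\,t^{2h},
\]
where $F_n$ is the Taylor polynomial of $F_\infty$ at $0$. Since $\alpha_1=1$, all $\alpha_h$ are positive and the series has radius of convergence $1$, we have $F_n\uparrow F_\infty$ on $[0,\infty)$. From now on $F$ is either $F_\infty$ or $F_n$ with $n>N/2$. Put
\[
\J(\phi)=\int_{\RN}F(|\nabla\phi|)\,dx,\qquad \X=\{\phi\in D^{1,2}(\RN):\J(\phi)<\infty\}.
\]
Let $A$ be the gradient of $\xi\mapsto F(|\xi|)$. It is defined on the open unit ball if $F=F_\infty$ and on $\RN$ otherwise. It is smooth, and $DA\ge\mathrm{Id}$. We also write
\[
\langle\rho,\phi\rangle=\int\phi\,d\rho,\qquad \Lambda(\phi)=\min_{\partial\Omega}\phi,\qquad U=\RN\setminus\overline\Omega,\qquad T_\eps(s)=\operatorname{sgn}(s)\,(|s|-\eps)^+ .
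\]

For an integer $k>N/2$, let $V_k$ be the reflexive space of all $\phi\in D^{1,2}(\RN)$ with finite norm $\|\nabla\phi\|_2+\|\nabla\phi\|_{2k}$. By the Sobolev and Morrey inequalities, $V_k$ embeds continuously in $C_0(\RN)$, and weak convergence in $V_k$ implies locally uniform convergence. Conversely, a function $\phi\in C_0(\RN)$ with $\nabla\phi\in L^2\cap L^{2k}$ lies in $V_k$, because the truncations $T_\eps(\phi)$ have compact support and their gradients converge to $\nabla\phi$. Thus $\X$ consists of the weakly differentiable $\phi\in C_0(\RN)$ with $\J(\phi)<\infty$.

Take $k=n$ if $F=F_n$, and any $k>N/2$ if $F=F_\infty$. Then
\begin{equation}\label{coercive}
\J(\phi)\ge\tfrac12\|\nabla\phi\|_2^2+\tfrac{\alpha_k}{2k}\|\nabla\phi\|_{2k}^{2k},
\end{equation}
so $\J$ grows superlinearly on $V_k$. It is strictly convex on $\X$ and, by Fatou's lemma, lower semicontinuous on $V_k$. Let $\rho$ be a probability measure with compact support. The functionals $\langle\rho,\cdot\rangle$ and $\Lambda$ are concave, bounded by $\|\cdot\|_\infty$, and continuous under locally uniform convergence. By the direct method, each of $\langle\rho,\cdot\rangle-\J$ and $\Lambda-\J$ has exactly one maximizer in $\X$.

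\begin{definition}
The \emph{potential} $\phi_\rho$ is the minimizer of $\I_\rho=\J-\langle\rho,\cdot\rangle$, and
\[
\E(\rho)=\max_{\phi\in\X}\big(\langle\rho,\phi\rangle-\J(\phi)\big).
\]
An \emph{equilibrium measure} is a minimizer of $\E$ on $P(\partial\Omega)$. A \emph{weak solution with charge $\rho$} is a function $\phi\in\X$ such that $A(\nabla\phi)\in L^1_{\rm loc}(\RN)$ and
\begin{equation}\label{weak}
\int_{\RN}A(\nabla\phi)\cdot\nabla\zeta\,dx=\langle\rho,\zeta\rangle\quad\text{for all }\zeta\in C_c^\infty(\RN).
\end{equation}
\end{definition}

Throughout, $u$ denotes the maximizer of $\Lambda-\J$, and
\[
m=\Lambda(u)-\J(u),\qquad\lambda^*=\Lambda(u).
\]

\section{Preliminary results}

In this section $\rho$ and $\mu$ are arbitrary probability measures with compact support in $\RN$.

\begin{lemma}\label{EL}
A weak solution with charge $\rho$ equals $\phi_\rho$. Conversely, $\phi_\rho$ is a weak solution if $F=F_n$, or if $F=F_\infty$ and $\|\nabla\phi_\rho\|_\infty<1$.
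\end{lemma}

\begin{proof}
Let $\phi$ be a weak solution and $\psi\in\X$. The function $\zeta=T_\eps(\psi-\phi)$ has compact support. It is Lipschitz if $F=F_\infty$ and lies in $W^{1,2n}$ if $F=F_n$, so by mollification it may be used in \eqref{weak}. By convexity,
\[
\int_{\{|\psi-\phi|>\eps\}}\big(F(|\nabla\psi|)-F(|\nabla\phi|)\big)\,dx\ge\int_{\RN}A(\nabla\phi)\cdot\nabla\zeta\,dx=\langle\rho,\zeta\rangle .
\]
Letting $\eps\to0$ gives $\I_\rho(\psi)\ge\I_\rho(\phi)$. For the converse, differentiate $t\mapsto\I_\rho(\phi_\rho+t\zeta)$ at $t=0$.
\end{proof}

The next lemma is the main tool for (iii)--(v). It does not require the potentials to solve any equation.

\begin{lemma}[Domination principle]\label{dom}
We have $\phi_\mu-\phi_\rho\le\max_{\supp\mu}(\phi_\mu-\phi_\rho)$ in $\RN$.
\end{lemma}

\begin{proof}
Let $c$ be the right-hand side and put
\[
w=(\phi_\mu-\phi_\rho-c)^+-(-c)^+\in C_0(\RN).
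\]
At almost every point, the gradients of $\phi_\rho+w$ and $\phi_\mu-w$ are those of $\phi_\rho$ and $\phi_\mu$, possibly exchanged. So both functions lie in $\X$, and
\[
\J(\phi_\rho+w)+\J(\phi_\mu-w)=\J(\phi_\rho)+\J(\phi_\mu).
\]
Moreover $w$ equals its minimum on $\supp\mu$, so $\langle\mu,w\rangle\le\langle\rho,w\rangle$. Hence
\[
\I_\rho(\phi_\rho+w)+\I_\mu(\phi_\mu-w)\le\I_\rho(\phi_\rho)+\I_\mu(\phi_\mu),
\]
and the uniqueness of minimizers forces $w=0$. Thus $(\phi_\mu-\phi_\rho-c)^+$ is constant. It vanishes on $\supp\mu$, hence everywhere.
\end{proof}

The derivative $F'$ has an increasing inverse $G$ defined on $[0,\infty)$, and $G(s)\le s$. Put $\theta_s=G(1/|\partial B_s|)$, where $|\partial B_s|$ is the area of a sphere of radius $s$. For $F=F_\infty$ this is $\theta_s=(1+|\partial B_s|^2)^{-1/2}<1$.

\begin{lemma}\label{sphere}
The potential $v$ of the uniform probability measure on $\partial B_r(z)$ is constant on $\overline{B_r(z)}$ and has Lipschitz constant $\theta_r$.
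\end{lemma}

\begin{proof}
Take $z=0$ and define $v(x)=\int_{\max\{|x|,r\}}^\infty\theta_s\,ds$. Since $\theta_s$ is decreasing and $\theta_s\le Cs^{1-N}$, this function lies in $\X$ and has the stated properties. The field $A(\nabla v)$ vanishes in $B_r$ and equals $-x/(|\partial B_1|\,|x|^N)$ outside. So $v$ is a weak solution for the given charge, and Lemma~\ref{EL} applies.
\end{proof}

\section{Existence and properties of equilibrium measures and potentials}

We begin with (i) and (ii), for an arbitrary bounded domain.

\begin{theorem}\label{main}
Equilibrium measures exist and have energy $m$. A measure $\rho\in P(\partial\Omega)$ is an equilibrium measure if and only if $\phi_\rho=u$. Moreover $\lambda^*>0$, $u=\lambda^*$ on $\overline\Omega$, and $0\le u\le\lambda^*$ in $\RN$.
\end{theorem}

\begin{proof}
\noindent{\sc Step 1 (the potential).} If $\zeta\in C_c^\infty(\RN)$ equals $1$ on $\partial\Omega$, then $\Lambda(t\zeta)-\J(t\zeta)=t-O(t^2)$ as $t\to0$. Hence $\lambda^*\ge m>0$. Define
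\[
\tilde u=\lambda^*\ \text{ in }\Omega,\qquad\tilde u=\min\{u^+,\lambda^*\}\ \text{ in }\RN\setminus\Omega .
\]
The continuous function $\min\{u^+,\lambda^*\}$ equals $\lambda^*$ on $\partial\Omega$. So $\tilde u\in\X$, with $|\nabla\tilde u|\le|\nabla u|$ and $\Lambda(\tilde u)=\lambda^*$. Since the maximizer of $\Lambda-\J$ is unique, $\tilde u=u$. This proves the last sentence of the theorem.

\medskip
\noindent{\sc Step 2 (the measure).} The set
\[
S=\{f\in C(\partial\Omega): f\le\phi-\J(\phi)-m\text{ on }\partial\Omega\text{ for some }\phi\in\X\}
\]
is convex because $\J$ is convex. By the definition of $m$, it does not meet the open cone of strictly positive functions. The Hahn-Banach and Riesz theorems give a nonzero signed measure $\rho^*$ on $\partial\Omega$ with $\langle\rho^*,f\rangle\le\langle\rho^*,g\rangle$ for all $f\in S$ and all $g>0$. Replace $g$ by $tg$ and let $t\to\infty$ and $t\to0$. We find that $\rho^*\ge0$ and that $\langle\rho^*,f\rangle\le0$ on $S$. After normalization, $\rho^*\in P(\partial\Omega)$ and $\langle\rho^*,\phi\rangle-\J(\phi)\le m$ for all $\phi\in\X$. That is, $\E(\rho^*)\le m$.

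On the other hand, every $\rho\in P(\partial\Omega)$ satisfies
\[
\E(\rho)\ge\langle\rho,u\rangle-\J(u)=\lambda^*-\J(u)=m,
\]
with equality exactly when $\phi_\rho=u$.
\end{proof}

Next we show that the gradient constraint is inactive.

\begin{theorem}\label{gradient}
Suppose that, for some $r>0$, each point of $\partial\Omega$ lies on the boundary of an open ball of radius $r$ contained in $\Omega$. Then $\|\nabla u\|_\infty\le\theta_r$. The equilibrium measure $\rho^*$ is unique, and $u$ is the unique weak solution with charge $\rho^*$.
\end{theorem}

\begin{proof}
Let $\rho^*$ be any equilibrium measure, so that $u=\phi_{\rho^*}$. Given $y\in\partial\Omega$, choose a ball $B\subset\Omega$ of radius $r$ with $y\in\partial B$, and let $v$ be the potential from Lemma~\ref{sphere}. Both $v$ and $u$ are constant on $\partial B$. By Lemma~\ref{dom}, $v-u$ is therefore maximal at $y$, and so
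\[
u(y)-u(y+h)\le v(y)-v(y+h)\le\theta_r|h|\quad\text{for all }h\in\RN .
\]
Now $u(\cdot+h)$ is the potential of a translate of $\rho^*$. Lemma~\ref{dom}, with $\mu=\rho^*$, gives
\[
u(x)-u(x+h)\le\max_{y\in\partial\Omega}\big(u(y)-u(y+h)\big)\le\theta_r|h|\quad\text{for all }x,h\in\RN .
\]
This is the gradient bound. By Lemma~\ref{EL}, $u$ is the unique weak solution with charge $\rho^*$. In particular $\rho^*=-\dv A(\nabla u)$ is determined by $u$.
\end{proof}

For the rest of this section let $\partial\Omega\in C^{2,\alpha}$, $0<\alpha<1$. Then the hypothesis of Theorem~\ref{gradient} holds, and what remains is standard elliptic theory. We use two facts.

\begin{itemize}
\item[(R)] Let $\tilde A$ be the gradient of a smooth function on $\RN$ whose Hessian lies between two positive multiples of the identity. A Lipschitz weak solution of $\dv\tilde A(\nabla\phi)=0$ in $U$ which is constant on $\partial U$ belongs to $C^\infty(U)\cap C^{2,\alpha}_{\rm loc}(\overline U)$. See \cite[Theorem~1]{Li} for the H\"older continuity of the gradient and \cite[Chapter~6]{GT} for the Schauder theory.
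\item[(M)] If $\phi$ and $\psi$ are $C^2$ solutions of $\dv A(\nabla\,\cdot\,)=0$ in an open set, then $w=\psi-\phi$ solves
\begin{equation}\label{lin}
\dv(a\nabla w)=0,\qquad a=\int_0^1DA\big((1-s)\nabla\phi+s\nabla\psi\big)\,ds\ge\mathrm{Id}.
\end{equation}
Hence $w$ obeys the strong maximum principle. It also obeys Hopf's boundary lemma in any ball on whose closure $a$ is $C^1$ \cite[Section~3.2]{GT}.
\end{itemize}
We write $\nu$ for the outer unit normal of $\Omega$. Derivatives on $\partial\Omega$ are taken from the side of $U$.

\begin{theorem}\label{smooth}
We have $u\in C^\infty(U)\cap C^{2,\alpha}_{\rm loc}(\overline U)$ and
\begin{equation}\label{density}
d\rho^*=-A(\nabla u)\cdot\nu\,d\sigma=F'(|\nabla u|)\,d\sigma .
\end{equation}
On bounded components of $U$ we have $u=\lambda^*$. On the unbounded component $0<u<\lambda^*$, and $\partial_\nu u<0$ on its boundary.
\end{theorem}

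\begin{proof}
Since $|\nabla u|\le\theta_r$, we may modify $F$ to the right of $\theta_r$ so that (R) applies. As $\nabla u=0$ in $\Omega$, integration by parts over $U$ in \eqref{weak} gives the first equality in \eqref{density}. The second holds because $u$ is maximal on $\partial\Omega$, so that $\nabla u=-|\nabla u|\nu$ there. The remaining claims follow by comparing $u$ with constants in (M).
\end{proof}

\begin{proposition}\label{flux}
For each $\lambda>0$ there is exactly one $\phi_\lambda\in C^2(U)\cap C_0(\RN)$ with
\[
\dv A(\nabla\phi_\lambda)=0\ \text{ in }U,\qquad\phi_\lambda=\lambda\ \text{ on }\overline\Omega .
\]
It lies in $\X\cap C^{2,\alpha}_{\rm loc}(\overline U)$ and is a weak solution with charge $d\rho_\lambda=-A(\nabla\phi_\lambda)\cdot\nu\,d\sigma\ge0$. This charge has mass $1$ if and only if $\lambda=\lambda^*$.
\end{proposition}

\begin{proof}
Uniqueness follows from (M). In particular $\phi_{\lambda^*}=u$ and $\rho_{\lambda^*}=\rho^*$.

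For existence, put $j(s)=\min\{\J(\psi):\psi\in\X,\ \Lambda(\psi)\ge s\}$. The minimum is attained by the direct method, and $j$ is finite and convex on $\R$, with $j(0)=0<j(\lambda)$. Let $\phi$ attain $j(\lambda)$ and let $q$ be a subgradient of $j$ at $\lambda$. Then $q>0$, and every $\psi\in\X$ satisfies
\[
q\Lambda(\psi)-\J(\psi)\le q\Lambda(\psi)-j(\Lambda(\psi))\le q\lambda-\J(\phi)\le q\Lambda(\phi)-\J(\phi).
\]
So $\phi$ maximizes $\Lambda-\J/q$, and the choice $\psi=\phi$ shows that $\Lambda(\phi)=\lambda$. The preceding proofs apply equally to the integrand $F/q$. They show that $\phi$ is the required solution and that $\rho_\lambda$ has mass $q$. If $q=1$, then $\phi=u$ and hence $\lambda=\lambda^*$.
\end{proof}

\section{The approximated problem}

In this section $\J$, $\X$, $\E$, $m$ and $u$ refer to $F_\infty$, while $\J_n$, $m_n$ and $u_n$ refer to $F_n$. The bounded domain $\Omega$ is again arbitrary.

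\begin{theorem}\label{approx}
For $n>N/2$ the approximated model has exactly one equilibrium measure $\rho^{*,n}$. As $n\to\infty$, we have $m_n\downarrow m$, and $u_n\to u$ locally uniformly and weakly in every $V_k$. Every weak limit point of $(\rho^{*,n})$ is a Born-Infeld equilibrium measure. If the latter is unique, as in Theorem~\ref{gradient}, then $\rho^{*,n}\rightharpoonup\rho^*$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{EL}, $u_n$ solves \eqref{weak} for every equilibrium measure of the $n$-th model. So there is only one such measure.

Since $\J_n$ increases with $n$ and $\J_n\le\J$, the numbers $m_n$ decrease to some $\bar m\ge m$. For $n\ge k>N/2$,
\[
\J_k(u_n)\le\J_n(u_n)=\Lambda(u_n)-m_n\le\|u_n\|_\infty ,
\]
so $(u_n)_{n\ge k}$ is bounded in $V_k$ by \eqref{coercive}. Hence every subsequence has a further subsequence that converges to some $\bar u$, weakly in every $V_k$ and locally uniformly. Lower semicontinuity gives $\J_k(\bar u)\le\Lambda(\bar u)-\bar m$. Letting $k\to\infty$, we obtain by monotone convergence
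\[
m\le\bar m\le\Lambda(\bar u)-\J(\bar u)\le m .
\]
Thus $\bar m=m$ and $\bar u=u$.

Finally, $\langle\rho^{*,n},\phi\rangle-\J(\phi)\le\langle\rho^{*,n},\phi\rangle-\J_n(\phi)\le m_n$ for all $\phi\in\X$. So every weak limit point $\bar\rho$ satisfies $\E(\bar\rho)\le m$ and is an equilibrium measure. The last claim follows from the weak compactness of $P(\partial\Omega)$.
\end{proof}

\section{Characterization of balls}\label{sec:ball}

Here $F$ is again $F_\infty$ or $F_n$. We use two standard tools of the moving plane method. A prime denotes reflection in the hyperplane $T$.

\begin{itemize}
\item[(A)] \emph{Alexandrov's critical position} (\cite{Al}, \cite[\S1]{Se}). Let $\Omega$ be a bounded $C^2$ domain. Each direction is normal to a hyperplane $T$, bounding an open half-space $H$, such that $\Omega\cap H\subset\Omega'$ and such that $\Omega$ and $\Omega'$ have a common boundary point $p\in\overline H$ with the same outer normal.
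\item[(S)] \emph{Serrin's corner lemma} \cite[Lemma~2]{Se}. Let $B$ be a ball centered on $T=\{x_1=0\}$, let $p\in T\cap\partial B$ and $B^+=B\cap\{x_1>0\}$. Let $0\le w\in C^2(\overline{B^+})$ solve a uniformly elliptic equation $a_{ij}\partial_{ij}w+b_j\partial_jw=0$ with bounded coefficients and $|a_{1j}|\le Cx_1$ for $j>1$. If $w$, $\nabla w$ and $D^2w$ vanish at $p$, then $w\equiv0$.
\end{itemize}

\begin{theorem}\label{ball}
A bounded $C^{2,\alpha}$ domain $\Omega$ is a ball if and only if $\rho^*$ is a constant multiple of the surface measure on $\partial\Omega$.
\end{theorem}

\begin{proof}
If $\Omega$ is a ball, then $\rho^*$ is rotation invariant by uniqueness. Conversely, let $\rho^*$ have constant density. By Theorem~\ref{smooth}, $\nabla u=-\kappa\nu$ on $\partial\Omega$ for a constant $\kappa>0$. Hence $U$ has no bounded component, so it is connected and $u<\lambda^*$ in $U$.

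Fix a direction, take $T$, $H$ and $p$ from (A), and put $w(x)=u(x')-u(x)$. Then $w$ solves \eqref{lin} in $U\cap U'$, a set which contains $H\cap U'$. Moreover $w\ge0$ on $\overline{\Omega'}$, and $w$ vanishes on $T$ and at infinity. By the maximum principle, $w\ge0$ in $H$.

\medskip
\noindent{\sc Step 1: $w$ vanishes on a ball.} Let $B\subset U'$ be a small ball tangent to $\partial\Omega'$ at $p$. Either $p\in H$ and $B\subset H$, or $p\in T$ and $B=B'$. In both cases $B\subset U\cap U'$, $w\in C^2(\overline B)$, the matrix $a$ is $C^1$ on $\overline B$, and $w(p)=0$, $\nabla w(p)=0$. If $p\in H$, Hopf's lemma gives $w\equiv0$ in $B$.

If $p\in T$, choose coordinates with $p=0$, $H=\{x_1>0\}$ and $\nu(p)=e_N$. The second order Taylor polynomial of $w$ at $0$ is
\[
Q(x)=-2x_1\sum_{j>1}\partial_{1j}u(0)\,x_j .
\]
Differentiating $|\nabla u|^2=\kappa^2$ along $\partial\Omega$ in the tangent direction $e_1$ gives $\partial_{1N}u(0)=0$. Since $w\ge0$ in $B^+$, we have $Q\ge0$ on $\{x_1>0,\ x_N>0\}$, and this forces $Q=0$. On $T$ the gradients of $u(x)$ and $u(x')$ are mirror images of each other. The substitution $s\mapsto1-s$ in \eqref{lin} then shows that $a$ commutes with the reflection there. Hence, for $j>1$, we have $a_{1j}=0$ on $T\cap B$ and $|a_{1j}|\le Cx_1$ in $B^+$. By (S) and oddness, $w\equiv0$ in $B$.

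\medskip
\noindent{\sc Step 2: symmetry.} Let $Z$ be the set of points of $U$ near which $w$ vanishes identically. It is open and nonempty. If $x\in\overline Z\cap U$, then $u(x')=u(x)<\lambda^*$, so $x\in U\cap U'$. Take a ball in $U\cap U'$ centered at $x$, disjoint from $T$ unless $x\in T$. In this ball $w$ has one sign on each side of $T$ and vanishes on an open subset. By the strong maximum principle and oddness, $x\in Z$.

Since $U$ is connected, $Z=U$. Thus $u(x')<\lambda^*$ for all $x\in U$, which means $U\subset U'$ and therefore $U=U'$. In particular $T$ contains the barycenter of $\Omega$. The direction was arbitrary, so the connected set $U$ is invariant under all orthogonal maps about the barycenter. Hence $U$ is the exterior of a ball, and $\Omega$ is that ball.
\end{proof}

\end{document}
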